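\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Conic geodesics in de Sitter and other spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all $(1+3)$-dimensional spacetimes having a chart, covering a shell around the origin, in which the orbits of massive particles are conics centred at that origin. Neither symmetry nor stationarity is assumed. There are two families, one containing an arbitrary function of time and one built from three-dimensional commutative algebras. For arbitrary conics in planes through the origin we solve the stationary problem with non-constant lapse, and show that the only Einstein spacetimes are those of constant curvature. Finally, we obtain all the concentric charts of de Sitter spacetime and prove that the special static chart is singled out by its asymptotes.
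\end{abstract}

\section{Introduction}

The timelike geodesics of the de Sitter (dS) spacetime with Hubble constant $\omega$ were expressed in terms of conserved quantities by Cot\u aescu \cite{C}. His main result is that in a special static chart $\{t_s,\vec x_s\}$ they are the hyperbolas
\begin{equation}\label{cot}
\vec x_s=\frac{1}{2\omega E}\left(\vec Q\,e^{\omega t_s}-\vec P\,e^{-\omega t_s}\right),
\end{equation}
where $E$ is the energy, $\vec P$ the momentum and $\vec Q$ the dual momentum. It is natural to ask which other metrics and charts have such orbits.

In Newtonian mechanics this is Bertrand's problem of the forces whose orbits are all conics. Darboux and Halphen solved it, finding only the Kepler and Hooke forces and their projective images \cite{DH,A}. In general relativity the closest result is Perlick's classification of the static, spherically symmetric spacetimes with closed bound orbits \cite{P}. Their orbit equations and Runge-Lenz vectors were derived in Ref. \cite{BEHR}, and a Bertrand-type theorem on conformally flat manifolds appeared recently \cite{GGK}. These works treat time-independent systems. Moreover, Perlick's theorem assumes spherical symmetry and stable circular orbits, and dS has no circular orbits.

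Here we solve the inverse problem for an arbitrary Lorentzian metric. We find all the spacetimes whose orbits are concentric conics and extend Eq. (\ref{cot}) to them (Theorem \ref{T1}). Allowing arbitrary conics in planes through the origin, we obtain a relativistic Darboux-Halphen theorem for stationary charts (Theorem \ref{T2}) and a rigidity theorem for Einstein spacetimes in any such chart (Theorem \ref{T3}). We also list the concentric charts of dS (Theorem \ref{T4}). The static metrics that occur are of Perlick's form. To our knowledge, the classifications and the time-dependent families are new.

Section 2 contains the definitions. In section 3 we derive spherical symmetry from the planarity of the orbits, and in section 4 we solve the resulting radial equation. Sections 5 and 6 treat the concentric and the stationary charts, and section 7 the Einstein and dS spacetimes. The last section indicates what remains open.

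\section{Preliminaries}

Let $g$ be a smooth metric of signature $(+,-,-,-)$. We consider charts $\{t,\vec x\}$ in which $t$ runs over an interval, $\vec x$ runs over a shell $r_1<|\vec x|<r_2$, and $\partial_t$ is timelike. The \emph{orbit} of a geodesic is the curve described by $\vec x$. We call the chart
\begin{itemize}
\item \emph{central} if each timelike geodesic has its orbit in a plane through the origin;
\item \emph{conic} if, in addition, each of these orbits lies on a conic or a straight line;
\item \emph{concentric} if it is central and each non-radial timelike orbit lies on a curve $q(\vec x)=1$, where $q$ is a quadratic form on its plane.
\end{itemize}
The plane and the form $q$ depend on the geodesic. These properties are preserved by linear changes of $\vec x$. We write
\begin{equation}
\vec x=\frac{\vec y}{w},\qquad \vec y\in S^2,\quad w>0 .
\end{equation}

Suppose that $\vec y$ describes a great circle with constant speed $L\neq0$, and let a prime denote the derivative along the motion. The quadratic forms in $\vec y$ are then the solutions of
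\begin{equation}\label{Z}
Z'''+4L^2Z'=0 .
\end{equation}
Thus the orbit has the form $q(\vec x)=1$ if and only if $Z=w^2$ satisfies Eq. (\ref{Z}). It is a line or a conic with a focus at the origin if and only if $w'''+L^2w'=0$.

For general conics we use the classical criterion based on $p=w''+L^2w$, which vanishes for straight lines. A non-degenerate conic has the equation $aw^2+2\ell(\vec y)w+q(\vec y)=0$ with $\ell$ linear. Hence either $w=-\ell/a\pm\sqrt z$, with $z$ a quadratic form, or $w=-q/2\ell$. Then $p$ is a non-zero constant multiple of $z^{-3/2}$ or of $\ell^{-3}$, respectively, and integration gives the converse. So a curve with $p\ne0$ is a conic exactly when $|p|^{-2/3}$ satisfies Eq. (\ref{Z}). All lines and conics therefore obey
\begin{equation}\label{Monge}
9p^2p'''-45pp'p''+40p'^3+36L^2p^2p'=0 .
\end{equation}

We also need two elementary local facts.
\begin{itemize}
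\item[(a)] A function on $S^2$ whose Hessian is proportional to the round metric $d\Omega^2$ has the form $c+\vec a\cdot\vec y$. Indeed, if ${\rm Hess}\,\chi=\psi\,d\Omega^2$, the Ricci identity makes $c=\psi+\chi$ constant, and $\chi-c$ is linear along every great circle.
\item[(b)] A smooth function that restricts to a quadratic form on a non-empty open set of vector 2-planes through each point, and is homogeneous of degree two, is a quadratic form. Indeed, its third derivative vanishes in an open set of directions, hence identically.
\end{itemize}

\section{Geodesics in central charts}

In a central chart the submersion $y=\vec y$ onto $S^2$ takes timelike geodesics into great circles. Its fibres are timelike, since they contain the $t$-lines. We call vectors vertical or horizontal when they are tangent or orthogonal to the fibres. The first step below is familiar from the theory of projective maps \cite{S}.

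The covariant acceleration on $S^2$ of the image of a geodesic with velocity $u$ is $\nabla dy(u,u)$. It is parallel to $dy(u)$ for timelike $u$, hence for all $u$, since this is a polynomial condition. The two components of $dy(u)$ are independent linear forms, so there is a one-form $\psi$ with
\begin{equation}\label{proj}
\nabla dy(X,Y)=\psi(X)\,dy(Y)+\psi(Y)\,dy(X).
\end{equation}
For a vertical field $V$ this gives $dy(\nabla_XV)=-\psi(V)\,dy(X)$. Taking $X$ vertical shows that the fibres are totally geodesic. For horizontal fields $X,Y$ we get
\[
g(\nabla_XY,V)=\psi(V)\,g(X,Y).
\]
This is symmetric in $X$ and $Y$, so the horizontal distribution is integrable, with umbilical leaves. Locally, therefore, $g=g_B(b)-h(b,y)$, where $b$ belongs to a Lorentzian surface $B$ and the metrics $h(b,\cdot)$ are conformal to one another.

By Eq. (\ref{proj}), each $h(b,\cdot)$ has the great circles as its geodesics. Two metrics $h$ and $e^{2\phi}h$ have the same geodesics only if $h(v,v)\nabla\phi$ is parallel to $v$ for all $v$, that is, only if $\phi$ is constant. Thus $h=R(b)^2\gamma(y)$.

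The fibres are connected and $S^2$ is simply connected, so the local metrics $\gamma$, defined up to constant factors, fit together into a metric on the whole sphere. Its curvature is constant by Beltrami's theorem and positive by the Gauss-Bonnet theorem, and we normalize it to one. An isometry from $\gamma$ to $d\Omega^2$ preserves great circles, so it is induced by a linear map of $\mathbb R^3$. We have proved the following.

\begin{proposition}\label{P1}
After a linear change of $\vec x$, the metric of a central chart is locally
\begin{equation}\label{g}
g=R^2\,(G-d\Omega^2),
\end{equation}
where $R$ is a function and $G$ a Lorentzian metric on a surface $B$.
\end{proposition}

Note that $w$ may still depend on both $b$ and $\vec y$. Its differential along $B$ is non-zero and annihilates $\partial_t$, so its gradient along $B$ is spacelike.

From now on a prime denotes the derivative with respect to the parameter $\tau$ given by $d\tau=ds/mR^2$, where $m$ is the mass. We put $v=b'$, $\vec\eta=\vec y\,'$, $L=|\vec\eta|$ and $U=R^2/2$. The geodesic equations of the metric (\ref{g}) are
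\begin{equation}\label{geo}
\vec y\,''=-L^2\vec y,\qquad \nabla_vv=m^2\nabla U,\qquad G(v,v)=L^2+2m^2U,
\end{equation}
where $\nabla$ now refers to $G$. For a function on spacetime, Eqs. (\ref{Z}) and (\ref{Monge}) are polynomial in $(v,\vec\eta)$. If they hold for timelike geodesics, they hold for all geodesics. We may therefore regard $m^2$ as an arbitrary real constant.

\section{The radial equation}

We now find all the triples $(G,R,F)$, where $F$ is a function on $B$ with spacelike gradient, such that
\begin{equation}\label{F}
F'''+kL^2F'=0
\end{equation}
along every geodesic, with $k=4$ or $k=1$. Eliminating $L^2$ with Eq. (\ref{geo}) and separating the powers of $m^2$ gives the equivalent system
\begin{align}
&\nabla^3F(v,v,v)+k\,G(v,v)\,dF(v)=0,\label{Fa}\\
&d\,[G(\nabla F,\nabla U)]+2\nabla^2F(\nabla U,\cdot)=2kU\,dF.\label{Fb}
\end{align}
Replacing $G$ by $4G$ turns the solutions with $k=4$ into those with $k=1$, as in the classical Hooke-Kepler duality. So we take $k=4$.

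Consider a unit timelike geodesic of $G$ with unit normal $\nu$. Its normal Jacobi fields $J\nu$ satisfy $J''+KJ=0$, where $K$ is the curvature function of $G$. Put $e=dF(\nu)$. Varying the geodesic in Eq. (\ref{Fa}) gives $(eJ)'''+4(eJ)'=0$ for every $J$. The coefficients of $J'$ and $J$ yield
\[
3e''+(4-K)e=0,\qquad e'''+(4-3K)e'-K'e=0 .
\]
Eliminating $e'''$ we find $K'e+4(K-1)e'=0$, so $(K-1)e^4$ is conserved.

Where $K\neq1$, the quantity $|K-1|^{1/4}e$ is thus a first integral linear in the velocity. It defines a Killing field of $G$ orthogonal to $\nabla F$, hence timelike. Near each point of an open dense subset of $B$ we are therefore in one of two cases.

\medskip
\noindent\emph{First case: a timelike Killing field of $G$ annihilates $F$.} We can write $G=dt^2/C(F)-dF^2/A(F)$ with $A,C>0$. For $m=0$ the quantity $E=t'/C$ is conserved, and
\[
F'^2=ACE^2-AL^2,\qquad 2F''=(AC)_FE^2-A_FL^2 .
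\]
Hence Eq. (\ref{Fa}) says that $A_{FF}=8$ and $(AC)_{FF}=0$. The formula for $F''$ also gives
\[
2\nabla^2F=\frac{AC_F}{C^2}\,dt^2+\frac{A_F}{A}\,dF^2 .
\]
The two components of Eq. (\ref{Fb}) then become $(U_t/C)_F=0$ and $(AU)_{FF}=0$. The general solution is
\begin{equation}\label{I}
G=\frac{A}{\ell_2}\,dt^2-\frac{dF^2}{A},\qquad R^2=\frac{\ell_1+T(t)\,\ell_2}{A},\qquad A=4F^2+a_1F+a_0 .
\end{equation}
Here $\ell_1$ and $\ell_2$ are polynomials in $F$ of degree at most one, $T$ is an arbitrary function, and the domain is one where $A$, $\ell_2$ and $R^2$ are positive. If the Killing field also annihilates $R$, then $T$ is constant and can be absorbed into $\ell_1$.

\medskip
\noindent\emph{Second case: $K=1$ identically.} Then $B$ is locally the quadric $\langle\xi,\xi\rangle=1$ in a vector space of signature $(+,+,-)$. We extend $F$ and $U$ as homogeneous functions of degrees $2$ and $-2$, and use ambient gradients. By fact (b), Eq. (\ref{Fa}) means that $F=\langle\xi,S\xi\rangle$ with $S$ constant and self-adjoint.

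The motion obeys $\xi''+L^2\xi=m^2\nabla U$. With $\Phi=\langle S\xi,\nabla U\rangle$ we find
\[
F'''+4L^2F'=2m^2\,\langle\nabla\Phi+2S\nabla U,\xi'\rangle .
\]
The component of $\nabla\Phi+2S\nabla U$ along $\xi$ vanishes by homogeneity. The remaining condition is therefore $\nabla\Phi=-2S\nabla U$.

Let $H$ be the Hessian of $U$, viewed as an operator. Differentiating this condition shows that $SH$ is self-adjoint, so $SH=HS$. Conversely, $SH=HS$ and Euler's relation $H\xi=-3\nabla U$ give $\nabla\Phi=S\nabla U+HS\xi=-2S\nabla U$.

If the minimal polynomial of $S$ has degree at most two, then $F=c\pm\langle n,\xi\rangle^2$ for some vector $n$. The isometries fixing $n$ preserve $F$, and we are in the first case.

Otherwise $S$ has a cyclic vector, which identifies the ambient space with the three-dimensional algebra $\mathbb A=\mathbb R[S]$. The scalar product becomes $\langle\xi,\zeta\rangle=\vartheta(\xi\zeta)$ for a linear form $\vartheta$. Every operator commuting with $S$ is a multiplication in $\mathbb A$. On the open dense set of invertible $\xi$, Euler's relation shows that $H$ is the multiplication by $-3\xi^{-1}\nabla U$. Hence $\xi^3\nabla U$ is constant. Since $2U=-\langle\xi,\nabla U\rangle$, we obtain
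\begin{equation}\label{II}
G=\vartheta(d\xi^2)\ \text{ on }\ \vartheta(\xi^2)=1,\qquad R^2=\vartheta(a\,\xi^{-2}),\qquad F=\vartheta(S\xi^2),
\end{equation}
with constants $a,S\in\mathbb A$.

Conversely, let $\mathbb A$ be any three-dimensional commutative associative real algebra with unit, and let $\vartheta(\xi^2)$ have signature $(+,+,-)$. For all $a$ and $S$, the Hessian of $\vartheta(a\xi^{-2})$ is a multiplication and commutes with $S$. So Eq. (\ref{II}) gives a solution wherever $R^2>0$.

\begin{proposition}\label{P2}
Eqs. (\ref{I}) and (\ref{II}) give solutions of Eq. (\ref{F}) with $k=4$. Every solution with spacelike gradient has one of these forms near each point of an open dense set. The same holds for $k=1$ with $G$ replaced by $4G$.
\end{proposition}

The spacetimes (\ref{II}) are conformal to a product of two surfaces of opposite curvatures, hence conformally flat. For $\mathbb A=\mathbb R^3$ they have
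\[
R^2=\frac{a_1}{\xi_1^2}+\frac{a_2}{\xi_2^2}+\frac{a_3}{\xi_3^2},\qquad \xi_1^2+\xi_2^2-\xi_3^2=1 .
\]
When all $a_i\ne0$, no non-zero Killing field of $G$ preserves $R$, since its flow would have to preserve the three coordinate planes. This function is known in mechanics as the generic superintegrable potential on the two-sphere \cite{KKPM}. Links between such potentials and Frobenius structures are studied in Ref. \cite{V}.

\section{Geodesics in concentric charts}

In a concentric chart the function $Z=w^2$ solves Eq. (\ref{Z}), but it may depend on $\vec y$. We first determine this dependence for any solution $Z(b,\vec y)$.

Write the derivative along the motion as $D_B+D_S$. Here $D_S$ is the geodesic flow of the sphere, and $D_B$ acts on $(b,v)$ through $\nabla_vv=(G(v,v)-L^2)\nabla\ln R$. These operators commute, since both preserve $L$. The parts of Eq. (\ref{Z}) even and odd in $\vec\eta$ are
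\begin{align}
(D_B^3+4L^2D_B+3D_BD_S^2)Z&=0,\label{even}\\
(D_S^3+4L^2D_S+3D_B^2D_S)Z&=0.\label{odd}
\end{align}
In Eq. (\ref{even}) only the last term depends on the direction of $\vec\eta$. So the Hessian of $D_BZ$ on the sphere is proportional to $d\Omega^2$, and fact (a) gives, locally,
\begin{equation}\label{dec}
Z=Z_0(b)+\vec f(b)\cdot\vec y+Y(\vec y).
\end{equation}
The part of Eq. (\ref{even}) independent of $\vec y$ shows that $Z_0$ solves Eq. (\ref{Z}).

Eq. (\ref{odd}) becomes
\[
3\vec\eta\cdot(\vec f\,''+L^2\vec f\,)+Y'''+4L^2Y'=0 .
\]
Hence $\vec f\,''+L^2\vec f$ is independent of $(b,v)$ and equals $L^2\vec c$ for a constant $\vec c$. Moving $\vec c\cdot\vec y$ into $Y$, we may assume that
\begin{equation}\label{lin}
\vec f\,''+L^2\vec f=0 .
\end{equation}
Then $Y$ is a quadratic form by fact (b).

By Eq. (\ref{lin}), each $f_i^2$ also solves Eq. (\ref{Z}). Take a point $(b_0,\vec y_0)$ at which each $f_i$ is either non-zero or locally identically zero. Such points form an open dense set. Summing over the non-zero $f_i$, define
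\[
F=Z_0+\sum_i\frac{y_0^i}{2f_i(b_0)}\,f_i^2 .
\]
This function on $B$ solves Eq. (\ref{F}) with $k=4$. Its gradient at $b_0$ is that of $Z(\cdot,\vec y_0)$, which is spacelike. So Proposition \ref{P2} applies.

Conversely, take a metric (\ref{I}) or (\ref{II}). In the second family $dF=2\vartheta(S\xi\,d\xi)$ is arbitrary at a given invertible $\xi$, so $S$ can be chosen to make the gradient spacelike. Adding a constant makes $F$ positive. Then $\vec x=\vec y/\sqrt F$ defines a concentric chart.

It remains to integrate the motion in an arbitrary concentric chart. Eq. (\ref{Z}) implies that
\begin{equation}\label{c}
c=\tfrac12ZZ''-\tfrac14Z'^2+L^2Z^2
\end{equation}
is conserved, and $w''+L^2w=c/w^3$. This is Ermakov's equation, and we use its standard change of time $d\sigma=d\tau/w^2$. We get $d\vec x/d\sigma=w\vec y\,'-w'\vec y$, and then $d^2\vec x/d\sigma^2=-c\,\vec x$.

\begin{theorem}\label{T1}
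If a spacetime has a concentric chart, then near each point of an open dense subset of that chart its metric is $R^2(G-d\Omega^2)$, with $(G,R)$ given by Eq. (\ref{I}) or Eq. (\ref{II}). Conversely, all these metrics have concentric charts, with $\vec x=\vec y/\sqrt F$.

In every concentric chart the orbits obey $d^2\vec x/d\sigma^2=-c\,\vec x$, where $d\sigma=|\vec x|^2ds/mR^2$. For $c=-\kappa^2<0$ they are
\begin{equation}\label{hyp}
\vec x=\vec q\,e^{\kappa\sigma}-\vec p\,e^{-\kappa\sigma}
\end{equation}
with constant vectors $\vec p$ and $\vec q$.
\end{theorem}

In the family (\ref{I}) the constant $c$ is explicit. With $E=At'/\ell_2$, the quantity $\mathcal J=E^2-m^2T(t)$ is conserved, and $F'^2=\mathcal J\ell_2-m^2\ell_1-L^2A$. For $Z=F$ this gives
\[
4c=L^2A(0)+m^2\ell_1(0)-\mathcal J\ell_2(0).
\]

The special static chart of dS corresponds to
\[
F=|\vec x_s|^{-2},\quad A=4F(F+\omega^2),\quad \ell_1=4F,\quad \ell_2=4(F+\omega^2),\quad T=0 .
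\]
Then $\kappa=\omega E$ and $\sigma=t_s/E$, so Eq. (\ref{hyp}) reduces to Eq. (\ref{cot}). Restoring $T$, we find that the orbits remain concentric conics in this same chart for every metric
\[
g=\left[1+T(t_s)\,(1+\omega^2\vec x_s^{\,2})\right]g_{\rm dS},
\]
now with $c=-\omega^2\mathcal J$. The choice $A=4F^2$, $\ell_1=0$, $\ell_2=4F$ gives the spatially flat FLRW spacetimes, where $c=0$.

\section{Geodesics in stationary charts}

We now allow arbitrary conics, but suppose that the metric of a conic chart does not depend on $t$. We work where the lapse $N=\sqrt{g_{tt}}$ has non-zero differential.

The Killing field $\partial_t$ fixes $\vec y$ and preserves the splitting (\ref{g}). It is therefore a Killing field of $G$ annihilating $R$ and $w$. In adapted coordinates,
\[
G=\frac{dt^2}{C(r)}-dr^2,\qquad R=R(r),\qquad w=w(r,\vec y),\qquad w_r\ne0 .
\]
The energy $E=t'/C$ is conserved, and $r'^2=CE^2-L^2-m^2R^2$. Differentiating and eliminating $m^2$ gives
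\begin{equation}\label{r}
r''=\frac{R_r}{R}\,(r'^2+L^2)+\beta E^2,\qquad \beta=-C\,\frac{N_r}{N}\neq0 .
\end{equation}

At each point we may treat $r'$, $\vec\eta$ and $E^2$ as independent variables. We have $p=p_*+\beta w_rE^2$, where $p_*$ is quadratic in $(r',\vec\eta)$ and
\[
\frac{\partial p_*}{\partial r'}=2(w_r)'+2w_r\frac{R'}{R}.
\]
The polynomial $p$ is irreducible, since it has degree one in $E^2$ with a non-zero coefficient independent of the velocities. By Eq. (\ref{Monge}) it divides $p'^3$, hence $p'=\lambda p$, where homogeneity makes $\lambda$ a linear form in $(r',\vec\eta)$.

Comparing the coefficients of $E^2$ gives $\lambda\beta w_r=(\beta w_r)'+\beta\,\partial p_*/\partial r'$. In other words,
\begin{equation}\label{lam}
p'=-\frac{3Z'}{2Z}\,p,\qquad Z=|\beta R^2w_r^3|^{-2/3}.
\end{equation}
Along each geodesic with $p\neq0$, the function $Z$ is proportional to $|p|^{-2/3}$. It therefore solves Eq. (\ref{Z}) along these geodesics, and by continuity along all of them.

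So $Z$ has the form (\ref{dec}), with $Z_0$ and $\vec f$ depending only on $r$. The coefficient of $E^2$ in Eq. (\ref{lin}) shows that $\vec f$ is constant, hence zero. Where $dZ_0\neq0$, the function $F=Z_0(r)$ solves Eq. (\ref{F}) with $k=4$.

Where $Z_0$ is locally constant, $h=Z^{-1/2}$ depends only on $\vec y$. The definition of $Z$ then gives $w=F(r)h(\vec y)+w_0(\vec y)$ with $F_r\ne0$. The part of Eq. (\ref{lam}) even in $\vec\eta$ is
\[
h(F'''+L^2F')+3F'h''=6F'\,\frac{h'^2}{h},
\]
that is,
\[
F'''+L^2F'=3F'\,h\,(1/h)'' .
\]
The left side does not involve $\vec y$ or the direction of $\vec\eta$. Hence $(1/h)''=-\alpha L^2/h$ with $\alpha$ constant. By fact (a), either $1/h$ is constant and $\alpha=0$, or $1/h$ is linear and $\alpha=1$. Thus $F$ solves Eq. (\ref{F}) with $k=1+3\alpha$, which is $1$ or $4$.

In all cases $\partial_t$ annihilates $F$ and $R$, so we are in the first case of section 4 with $T=0$.

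\begin{theorem}\label{T2}
Let the metric of a conic chart be independent of $t$. Near each point of an open dense subset of the region $dg_{tt}\neq0$, it is either $R^2(G-d\Omega^2)$ or $R^2(4G-d\Omega^2)$, with $(G,R)$ given by Eq. (\ref{I}) and $T=0$.

Conversely, for $F>0$, the first metric has concentric conic orbits in the chart $\vec x=\vec y/\sqrt F$. In the chart $\vec x=\vec y/F$, the orbits of the second are lines or conics with a focus at the origin.
\end{theorem}

These are the metrics of Perlick's form with apsidal angles $\pi/2$ and $\pi$ \cite{P,BEHR}. We have reached them without assuming spherical symmetry or the existence of bound orbits. By Proposition \ref{P2}, the focal property also holds for $R^2(4G-d\Omega^2)$ with any $T$, and for the family (\ref{II}).

\section{Einstein and de Sitter spacetimes}

Consider an Einstein spacetime, with any cosmological constant $\Lambda$, and a conic chart that need not be stationary. We use Birkhoff's theorem in its local form \cite{SW}: a locally spherically symmetric Einstein metric is locally a Schwarzschild-(anti-)de Sitter metric, of some mass $\mu$, or the Nariai metric. On an open dense set, Proposition \ref{P1} thus leaves two possibilities. Either $R$ is constant and $K=-1$, or, with $u=1/R$,
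\begin{equation}\label{kot}
G=\Psi\,dt^2-\frac{du^2}{\Psi},\qquad \Psi=u^2-2\mu u^3-\frac\Lambda3,\qquad K=1-6\mu u .
\end{equation}

Take a null geodesic with $L=1$. Keep $\vec y(\tau)$ fixed and vary $b(\tau)$ through unit geodesics of $G$, with normal Jacobi field $J\nu$. The varied functions $w$ all satisfy Eq. (\ref{Monge}). Their first variation is $\delta w=eJ$, where $e=\partial_\nu w$ is non-zero because the gradient of $w$ along $B$ is spacelike.

We claim that $\delta w$ is algebraic in $e^{i\tau}$ on some subinterval of any given interval. If $p\neq0$ at some point, the orbit is a non-degenerate conic $\Gamma(w,\vec y)=0$. Its coefficients depend smoothly on the 4-jet of $w$, so $\delta w=-\delta\Gamma/\Gamma_w$ is algebraic. If $p$ vanishes identically, then $\delta p$ satisfies Eq. (\ref{Monge}), which is homogeneous and cubic. On a subinterval, $\delta w$ then has one of the algebraic forms listed in section 2.

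It follows that the ratio $J_1/J_2$ of two independent Jacobi fields is algebraic in $e^{i\tau}$. So is its Schwarzian derivative, which equals $2K$.

On the other hand, a non-constant meromorphic function $f$ with a non-real period $\varpi$ is not algebraic in $e^{i\tau}$. Indeed, suppose that $\Pi(f(\tau),e^{i\tau})=0$ for a polynomial $\Pi$. Then $\Pi(f(\tau),\cdot)$ has the infinitely many roots $e^{i(\tau+n\varpi)}$ for every regular $\tau$, which forces $\Pi=0$.

This excludes the Nariai metric, where we can take $J_1/J_2=e^{2\tau}$. It also excludes $\mu\neq0$. In that case $u'^2=E^2-\Psi(u)$, and we can choose $E$ so that this cubic has simple roots. Then $u$, and hence $K$, is a non-constant elliptic function of $\tau$.

Thus $\mu=0$ on a dense set, and the curvature is constant. Conversely, the static metrics of constant curvature belong to the family (\ref{I}), with $F=1/R^2$, $\ell_1=4(F-\Lambda/3)$, $\ell_2=4F$, $A=F\ell_1$ and $T=0$.

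\begin{theorem}\label{T3}
An Einstein metric with a conic chart is locally de Sitter, anti-de Sitter or Minkowski, and each of these has such charts. In particular, no central chart, stationary or not, makes all the timelike orbits of a Schwarzschild-(anti-)de Sitter spacetime of non-zero mass into conics.
\end{theorem}

Finally, we realize dS as the hyperboloid $z^+z^-+\vec z^{\,2}=\omega^{-2}$, where $z^\pm=z^4\pm z^0$ in the notation of Ref. \cite{C}. Take any concentric chart. By Proposition \ref{P1} and Eq. (\ref{kot}) with $\mu=0$, we may assume locally, after an isometry and a linear change of $\vec x$, that $\vec z=R\vec y$. Hence
\begin{equation}\label{dS}
\vec x=\frac{\vec z}{\sqrt{\mathcal Q(z)}},
\end{equation}
where $\mathcal Q=R^2w^2$, extended to the ambient space as a homogeneous function of degree two.

Each geodesic lies in a vector 2-plane of the ambient space. For $L\neq0$, the map $z\mapsto\vec z$ takes this plane isomorphically onto the plane of the orbit. The equation $q(\vec x)=1$ reads $\mathcal Q=q(\vec z\,)$ there. By fact (b), the chart is concentric exactly when $\mathcal Q$ is a quadratic form. The five charts of Ref. \cite{C} are the following cases.
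\begin{center}
\begin{tabular}{ll}
Chart & $\mathcal Q$\\[2pt]
conformal, FLRW & $\omega^2(z^+)^2$\\
de Sitter-Painlev\'e, static & $\omega^2(z^+z^-+\vec z^{\,2})$\\
special static & $\omega^2z^+z^-$
\end{tabular}
\end{center}

Since $\omega z^\pm=\sqrt{1-\omega^2\vec z^{\,2}}\,e^{\pm\omega t_s}$, Eq. (\ref{cot}) says that the plane of a geodesic with $E\neq0$ is
\[
2E\vec z=\vec Qz^+-\vec Pz^- .
\]
In the chart (\ref{dS}), the vector $\vec Q$ is therefore an asymptotic direction of the orbit if and only if $\mathcal Q$ vanishes at $(z^+,z^-,\vec z\,)=(1,0,\vec Q/2E)$. As the geodesic varies, $\vec Q/E$ fills an open set. So this holds for all orbits exactly when $z^-$ divides $\mathcal Q$. The same argument for $\vec P$ gives the factor $z^+$.

\begin{theorem}\label{T4}
Near each point of an open dense set, and up to an isometry and a linear change of $\vec x$, a concentric chart of dS has the space coordinates (\ref{dS}), with $\mathcal Q$ a quadratic form in the five ambient coordinates. Every chart of this form is concentric. Its non-radial orbits all have asymptotes along $\vec P$ and $\vec Q$ if and only if $\mathcal Q\propto z^+z^-$, that is, if and only if $\vec x$ is a constant multiple of the special static coordinate $\vec x_s$.
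\end{theorem}

\section{Concluding remarks}

Concentric conic orbits force spherical symmetry, but they do not force stationarity. The dS hyperbolas belong to a class of exactly solvable motions containing an arbitrary function of time. Within this class the Einstein equations select constant curvature, and on dS the asymptotes select the special static coordinates.

The classification is complete for concentric charts. For arbitrary conics it is complete when the chart is stationary with non-constant lapse, or when the metric is Einstein. We have not settled arbitrary conics in the remaining cases. There the missing step is to show that the one-form $\lambda$ in $p'=\lambda p$ is closed, which in section 6 followed from Eq. (\ref{r}). Charts whose orbital planes have no common point are also outside our results.

\end{document}
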